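\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\begin{document}
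\title{Federer's characterization of sets of finite perimeter in infinite dimensional spaces
\footnote{{\it Keywords\,}: set of finite perimeter, measure theoretic boundary,
Federer's characterization, $\RCD(K,\infty)$ space, Wiener space, Kellogg property}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Federer's criterion for finite perimeter in all $\RCD(K,\infty)$ spaces and in the
Wiener space. With densities measured by the heat flow, the perimeter of an arbitrary Borel set
is at most the codimension one measure of the set of points at which both the set and its
complement have upper density at least $1/2$. The threshold and the constant are sharp, and
exact formulas for the perimeter follow.
\end{abstract}

\section{Introduction}

By a theorem of Federer \cite[4.5.11]{Fed}, a measurable set in $\R^n$ has finite perimeter
if and only if its measure theoretic boundary has finite $(n-1)$-dimensional Hausdorff measure.
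The ``if'' part, which we call \emph{Federer's criterion}, produces a distributional derivative
from pointwise information on a set with no a priori regularity.
Chleb\'ik \cite{C} showed that it suffices to consider the smaller \emph{preponderant boundary},
where the set and its complement both have upper density at least $1/2$.

In complete metric spaces with a doubling measure and a $(1,1)$-Poincar\'e inequality,
the ``only if'' part is due to Ambrosio \cite{A}. The criterion took much longer.
Lahti developed fine potential theory for $p=1$ in \cite{L-Fed,L-WC,L-CK}, the last paper
establishing the Kellogg, Choquet and quasi-Lindel\"of properties, and then applied this theory to
prove the criterion in \cite{L-F}. A version with lower densities followed in \cite{L-N}.
These results cover the finite dimensional $\RCD$ spaces, where the structure of sets of finite perimeter is
now well understood \cite{ABS,BPS}. Their proofs depend throughout on covering theorems, and thus on doubling.

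Sets of finite perimeter have also been studied in infinite dimensions, above all in the
Wiener space \cite{FH,AMMP}. There the perimeter of such a set has been represented by
the Hausdorff measure $\cH^{\infty-1}$ of Feyel and de La Pradelle \cite{FP}, see \cite{H,AMP}.
Ambrosio and Figalli \cite{AF} showed that it is concentrated on the points of density $1/2$,
with densities defined by the Ornstein--Uhlenbeck semigroup along a sequence of times.
All of this starts from a set that is known to have finite perimeter. To our knowledge, Federer's
criterion has not been proved in any infinite dimensional space. Balls cannot be used for it:
for a suitable Gaussian measure on a Hilbert space there is a set of positive measure whose
density with respect to balls is zero at every point \cite{PRT}.

In this paper we prove the criterion in every $\RCD(K,\infty)$ space and in the Wiener space.
Let $H_t$ be the heat flow and let $t_j\to 0$ be any sequence of positive times. Denote by $\partial^*E$
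the set where $H_{t_j}\chi_E$ converges neither to $0$ nor to $1$, and let
\[
\partial^\circ E:=\Big\{\liminf_{j\to\infty}H_{t_j}\chi_E\le \tfrac12\le
\limsup_{j\to\infty}H_{t_j}\chi_E\Big\}\subset\partial^*E .
\]
Let $\cS$ be De Giorgi's codimension one measure, see Definition \ref{def:S}.
Our main result, Theorem \ref{thm:main}, states that in an $\RCD(K,\infty)$ space $X$,
\[
P(E,\Om)\le \cS(\partial^\circ E\cap\Om)
\]
for every Borel set $E$ and every open set $\Om$. In Theorem \ref{thm:identity} we show that if
$E$ has finite measure, then after passing to a subsequence of $(t_j)$,
\[
P(E,X)=\cS(\partial^\circ E)=\cS(\partial^*E)\in[0,\infty].
\]
In the Wiener space no subsequence is needed: by Theorem \ref{thm:Wiener}, every Borel set satisfies
\[
P_\gamma(E)=\cI(\partial^*E)=\cI(\partial^\circ E)\le \cH^{\infty-1}(\partial^\circ E),
\]
where $\cI$ is an integralgeometric measure.

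In doubling spaces, the argument of \cite{L-CK,L-F} runs as follows.
\begin{align*}
&\textrm{Weak Cartan and fine Kellogg properties}\\
&\qquad\implies\textrm{Finely open sets are quasiopen}\implies\textrm{Federer's criterion}
\end{align*}
We have no fine topology at our disposal, and work instead with the trajectories of gradient flows.
\begin{align*}
&\textrm{Commutator estimate}\implies\textrm{Kellogg property along flows}\\
&\qquad\implies\textrm{Darboux property}\implies\textrm{Federer's criterion}
\end{align*}
The central step is the Kellogg property along flows, Theorem \ref{thm:Kellogg}: an
arbitrary Borel set has upper density at least $1/2$ at \emph{every} point through which
a typical trajectory enters it. The value $1/2$ comes from the symmetry of the heat flow, which
takes the place of all covering arguments.

The commutator estimate is that of DiPerna and Lions \cite{DL}, in the form given by Ambrosio and
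Trevisan \cite{AT}. The appearance of the mean of two traces in such estimates is familiar from \cite{ADM}.
The passage to the Darboux property is a category version of Federer's one dimensional argument,
and the last step adapts the semigroup method of Ledoux \cite{Led,BL}.

\section{Preliminaries}

This section fixes the notation and lists the known results that we use.

Until the end of Section \ref{sec:Federer}, $(X,d,\mu)$ is an $\RCD(K,\infty)$ space, $K\in\R$.
Thus $X$ is complete and separable, $\mu$ has full support and is finite on bounded sets, the
Cheeger energy is quadratic, and the entropy is $K$-convex along Wasserstein geodesics; see \cite{AGS,AGMR}.
Examples include all nondegenerate Gaussian measures on separable Hilbert spaces.
We write $\Vert\cdot\Vert_p$ for the norm of $L^p=L^p(\mu)$. The Sobolev space is $W^{1,2}$,
the Laplacian $\Delta$ has domain $D(\Delta)\subset L^2$, and $H_t=e^{t\Delta}$.

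The semigroup $H_t$ is symmetric and Markovian, and $H_t1=1$.
For $g\in L^\infty$ the function $H_tg$ has a Lipschitz representative, which we always use.
For $t\le 1$ its Lipschitz constant is at most $C(K)\Vert g\Vert_\infty/\sqrt t$.
Any $g\in W^{1,2}$ with $|\nabla g|\le L$ has an $L$-Lipschitz representative. These facts are proved in \cite{AGS,AGMR}.

Let $\Phi$ be the standard normal distribution function, let $\cU:=\Phi'\circ\Phi^{-1}$, and let
$\kappa(t):=(e^{2Kt}-1)/K$, with $\kappa(t):=2t$ if $K=0$. For $g\in L^2$ with $0\le g\le 1$ we have the Bakry--Ledoux inequality
\begin{equation}\label{eq:BL}
|\nabla H_tg|\le \frac{\cU(H_tg)}{\sqrt{\kappa(t)}}\le\frac{1}{\sqrt{2\pi\kappa(t)}}\quad\textrm{a.e.},
\end{equation}
see \cite{BL} and, for the present setting, \cite[Section 3]{DM}.
By the spectral theorem, for $g\in L^2$ the norms $\Vert\nabla H_tg\Vert_2$ and $\Vert\Delta H_tg\Vert_2$
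are nonincreasing in $t$, and
\begin{equation}\label{eq:spectral}
\omega_t(g):=\sqrt t\,\Vert\nabla H_tg\Vert_2+t\Vert\Delta H_tg\Vert_2\le 2\Vert g\Vert_2,
\qquad \lim_{t\to0}\omega_t(g)=0.
\end{equation}

By \cite[Section 3.3]{G}, every $f\in D(\Delta)$ has a Hessian with $|\Hess f|\in L^2$.
If $f,v\in D(\Delta)$ are Lipschitz, then $\ip fv\in W^{1,2}$, with differential
$\Hess f(\nabla v,\cdot)+\Hess v(\nabla f,\cdot)$. Integrating each term by parts, we obtain for Lipschitz
$f,v,w\in D(\Delta)$ that
\begin{equation}\label{eq:Hess}
\begin{split}
&\int_X\big(\Delta v\,\ip fw+\Delta w\,\ip fv-\Delta f\,\ip vw\big)\,d\mu\\
&\qquad=-2\int_X\Hess f(\nabla v,\nabla w)\,d\mu .
\end{split}
\end{equation}

We call $f$ \emph{admissible} if $f\in D(\Delta)$, $f$ is Lipschitz and $\Delta f\in L^\infty$.
We then write $L:=\Vert\nabla f\Vert_\infty$ and $D:=\Vert\Delta f\Vert_\infty$.
The following is the existence and uniqueness theorem for regular Lagrangian flows
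\cite[Sections 4, 8 and 9]{AT}, applied to $\pm\nabla f$. Property (b) is the uniqueness statement applied
to shifted and reversed trajectories, see also \cite{GR}, and the lower bound in (c) follows from (b) and the upper bound.

\begin{theorem}\label{thm:flow}
Let $f$ be admissible. Then there is a Borel map $(s,x)\mapsto F_s(x)$ from $\R\times X$ to $X$ with
the following properties.
\begin{enumerate}[{\rm(a)}]
\item For every $x$, the trajectory $s\mapsto F_s(x)$ is $L$-Lipschitz and $F_0(x)=x$.
\item For all $s,r\in\R$ we have $F_{s+r}=F_s\circ F_r$ a.e.
\item $(F_s)_\#\mu=\rho_s\mu$ with $e^{-D|s|}\le\rho_s\le e^{D|s|}$.
\item If $\phi\in W^{1,2}$ is Lipschitz, then $\frac{d}{ds}\phi(F_s(x))=\ip f\phi(F_s(x))$ for a.e. $(s,x)$.
\end{enumerate}
\end{theorem}

Note that $F_{-s}$ has the same properties with respect to $-f$.

The total variation of a bounded Borel function $u$ in an open set $\Om$ is
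\[
\Vert Du\Vert(\Om):=\inf\liminf_{i\to\infty}\int_\Om g_{u_i}\,d\mu,
\]
the infimum being over locally Lipschitz functions $u_i$, with upper gradients $g_{u_i}$,
that converge to $u$ in $L^1$ on bounded subsets of $\Om$. The perimeter of a Borel set is
$P(E,\Om):=\Vert D\chi_E\Vert(\Om)$, and we abbreviate $P(E):=P(E,X)$.
We use the standard properties from \cite{M,AD}. The total variation is lower semicontinuous, it satisfies the coarea formula
$\Vert Du\Vert(X)=\int_\R P(\{u>a\})\,da$, and
\begin{equation}\label{eq:submodular}
P(A\cup B)+P(A\cap B)\le P(A)+P(B).
\end{equation}
The quantity $P(E,\Om)$ is the supremum of $P(E,U)$ over bounded open sets $U$ with $\dist(U,X\setminus\Om)>0$.
For such $U$ and bounded $u\in W^{1,2}$ we have $\Vert Du\Vert(U)\le\int_U|\nabla u|\,d\mu$.
Finally, by \cite{Sav,GH},
\begin{equation}\label{eq:contraction}
\Vert DH_t\chi_E\Vert(X)\le e^{-Kt}P(E)\qquad\textrm{if }\mu(E)<\infty .
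\end{equation}

\begin{definition}\label{def:S}
For $A\subset X$, let
\[
\cS(A):=\lim_{\delta\to0}\inf\big\{\tfrac12P(G):\,G\supset A\textrm{ is open},\ \mu(G)<\delta\big\},
\]
with $\inf\emptyset=\infty$.
\end{definition}

Up to the factor $1/2$, this is the measure of \cite{DCP}. In $\R^n$ it is comparable to $\cH^{n-1}$.

\begin{definition}\label{def:boundary}
Fix a sequence of positive numbers $t_j\to0$. The lower and upper densities of a Borel set $E$ are
\[
\theta^-_E:=\liminf_{j\to\infty}H_{t_j}\chi_E,\qquad \theta^+_E:=\limsup_{j\to\infty}H_{t_j}\chi_E .
\]
Its \emph{measure theoretic boundary} and \emph{preponderant boundary} are
\[
\partial^*E:=\{\theta_E^+>0,\ \theta^-_E<1\},\qquad
\partial^\circ E:=\{\theta^-_E\le\tfrac12\le\theta^+_E\}.
\]
\end{definition}

For every ball $B$ we have $H_t\chi_{E\cap B}\le H_t\chi_E\le 1-H_t\chi_{B\setminus E}$, so that
$H_t\chi_E\to\chi_E$ in $L^2(B)$. A subsequence of $H_{t_j}\chi_E$ therefore converges to $\chi_E$ a.e., and so
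\begin{equation}\label{eq:ae}
\theta^+_E=1\ \textrm{ a.e. in }E,\qquad \theta^-_E=0\ \textrm{ a.e. in }X\setminus E .
\end{equation}

\section{A commutator estimate}

In this section we show that the heat flow and the flow of an admissible function $f$ commute asymptotically,
in the weak sense that we need. For $g\in L^2$ and $t>0$, let
\[
B_t(g):=\int_X g\,\ip f{H_tg}\,d\mu .
\]
For fixed $t$ this is a continuous quadratic form on $L^2$. The first lemma is a variant of the commutator
estimate in \cite[Section 5]{AT}, and we follow the interpolation argument given there.

\begin{lemma}\label{lem:commutator}
There is a constant $C$, depending only on $f$ and $K$, such that for all $g\in L^2\cap L^\infty$,
\[
\sup_{0<t\le1}|B_t(g)|\le C(\Vert g\Vert_2+\Vert g\Vert_\infty)^2
\quad\textrm{and}\quad
\lim_{t\to0}B_t(g)=-\frac12\int_Xg^2\Delta f\,d\mu .
\]
\end{lemma}

\begin{proof}
Fix $0<t\le1$. For $0\le r\le t/2$, let $v:=H_rg$, $w:=H_{t-r}g$, and
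\[
\psi(r):=\int_Xv\,\ip fw\,d\mu .
\]
The function $\psi$ is continuous on $[0,t/2]$ and continuously differentiable on $(0,t/2)$, with
\[
\psi(0)=B_t(g),\qquad \psi(t/2)=-\frac12\int_X(H_{t/2}g)^2\Delta f\,d\mu .
\]
For $r>0$, the functions $v,w\in D(\Delta)$ are bounded and Lipschitz, and $\Delta w\in W^{1,2}$.
An integration by parts and \eqref{eq:Hess} give
\begin{align*}
\psi'(r)&=\int_X\big(\Delta v\,\ip fw-v\,\ip f{\Delta w}\big)\,d\mu\\
&=\int_X\big(\Delta v\,\ip fw+\Delta w\,\ip fv+v\,\Delta w\,\Delta f\big)\,d\mu\\
&=\int_X\big(-2\Hess f(\nabla v,\nabla w)+\Delta f\,\ip vw+v\,\Delta w\,\Delta f\big)\,d\mu .
\end{align*}
Here $\Vert\nabla v\Vert_\infty\le C\Vert g\Vert_\infty/\sqrt r$ and $\Vert\nabla v\Vert_2\le 2\Vert g\Vert_2/\sqrt r$.
Since $t-r\ge t/2$, we get
\[
|\psi'(r)|\le C(\Vert g\Vert_2+\Vert g\Vert_\infty)
\big(r^{-1/2}\Vert\nabla H_{t/2}g\Vert_2+\Vert\Delta H_{t/2}g\Vert_2\big).
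\]
Thus $|\psi(0)-\psi(t/2)|\le C(\Vert g\Vert_2+\Vert g\Vert_\infty)\,\omega_{t/2}(g)$, and both claims follow from
\eqref{eq:spectral}.
\end{proof}

For a Borel set $A$ of finite measure, let $g^A_s$ be the density of $(F_s)_\#(\mu|_A)$ with respect to $\mu$.
By Theorem \ref{thm:flow}(b) we have $g_s^A=\rho_s\,\chi_A\circ F_{-s}$, and so
\begin{equation}\label{eq:densities}
0\le g_s^A\le e^{D|s|},\qquad \int_Xg_s^A\,d\mu=\mu(A),\qquad \int_X(g_s^A)^2\,d\mu\ge e^{-D|s|}\mu(A).
\end{equation}
Since the trajectories are continuous, $s\mapsto g_s^A$ is weakly continuous in $L^2$.

\begin{lemma}\label{lem:derivative}
For fixed $t>0$, the function $Q(s):=\int_Xg_s^A\,H_tg_s^A\,d\mu$ is continuously differentiable, and
$Q'(s)=2B_t(g_s^A)$.
\end{lemma}

\begin{proof}
Write $g_s:=g_s^A$ and let $r<s$ lie in a bounded interval. By Theorem \ref{thm:flow}(d), for every Lipschitz $\phi\in W^{1,2}$,
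\begin{equation}\label{eq:continuity}
\int_X\phi\,(g_s-g_r)\,d\mu=\int_r^s\int_Xg_a\,\ip f\phi\,d\mu\,da .
\end{equation}
The choice $\phi=H_t(g_s-g_r)$, together with \eqref{eq:spectral}, gives
\[
\Vert H_{t/2}(g_s-g_r)\Vert_2^2\le C(s-r)\Vert H_{t/2}(g_s-g_r)\Vert_2
\]
with $C$ independent of $r$ and $s$. Hence $s\mapsto H_tg_s$ is continuous with values in $W^{1,2}$.
For $\phi=H_t(g_s+g_r)$, the left-hand side of \eqref{eq:continuity} equals $Q(s)-Q(r)$ by the symmetry of $H_t$.
Divide by $s-r$ and use the weak continuity of $g_a$.
\end{proof}

\section{The Kellogg property along flows}

The fine Kellogg property of \cite{L-CK} says that a set is thick at all of its points apart from a negligible set.
In this section we prove a statement of a similar nature, in which thickness is measured by the upper density and the
negligible set consists of trajectories. The function $f$ is admissible and $E\subset X$ is an arbitrary Borel set.
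We begin with an averaged version.

\begin{proposition}\label{prop:average}
Let $\delta>0$, let $A$ be a Borel set with $0<\mu(A)<\infty$, and let $\tau\colon A\to[0,\delta)$ be a Borel function.
Suppose that for each $x\in A$ we have $F_s(x)\in E$ for a.e. $s\in(\tau(x),\delta)$. Then
\[
\liminf_{t\to0}\frac1{\mu(A)}\int_AH_t\chi_E(F_{\tau(x)}(x))\,d\mu(x)\ge\frac12-\frac32D\delta .
\]
\end{proposition}

\begin{proof}
For $0\le s\le\delta$, let $g_s:=g_s^{\{\tau<s\}}$. This is the density at time $s$ of the mass that has already
entered $E$. We first note that
\begin{equation}\label{eq:inside}
g_s\le e^{D\delta}\chi_E\quad\textrm{a.e., for every }s\in[0,\delta].
\end{equation}
Indeed, let $0<a<s$. By Fubini's theorem, $g_r^{\{\tau<a\}}$ vanishes a.e. outside $E$ for a.e. $r\in(a,\delta)$.
By weak continuity this holds for all $r\in[a,\delta]$, in particular for $r=s$. Now let $a\nearrow s$ and use \eqref{eq:densities}.

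Fix $t\in(0,1]$ and $n\in\N$. For $i=0,\dots,n$, let
\[
s_i:=i\delta/n,\qquad A_i:=\{\tau<s_i\},\qquad Q_i(s):=\int_Xg_s^{A_i}H_tg_s^{A_i}\,d\mu .
\]
Since $A_0=\emptyset$ and $A_n=A$,
\begin{equation}\label{eq:telescope}
\int_Xg_\delta H_tg_\delta\,d\mu
=\sum_{i=1}^n\big(Q_i(s_i)-Q_{i-1}(s_i)\big)+\sum_{i=1}^n\big(Q_{i-1}(s_i)-Q_{i-1}(s_{i-1})\big).
\end{equation}
By the symmetry and positivity of $H_t$, and then by \eqref{eq:inside},
\begin{align*}
Q_i(s_i)-Q_{i-1}(s_i)
&=\int_Xg_{s_i}^{A_i\setminus A_{i-1}}\,H_t\big(g_{s_i}^{A_i}+g_{s_i}^{A_{i-1}}\big)\,d\mu\\
&\le 2\int_Xg_{s_i}^{A_i\setminus A_{i-1}}\,H_tg_{s_i}\,d\mu\\
&\le 2e^{D\delta}\int_{A_i\setminus A_{i-1}}H_t\chi_E(F_{s_i}(x))\,d\mu(x).
\end{align*}
For $x\in A_i\setminus A_{i-1}$ we have $d(F_{s_i}(x),F_{\tau(x)}(x))\le L\delta/n$, and $H_t\chi_E$ is Lipschitz.
This controls the first sum in \eqref{eq:telescope} as $n\to\infty$.

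By Lemma \ref{lem:derivative}, the second sum equals
$2\sum_i\int_{s_{i-1}}^{s_i}B_t(g_s^{A_{i-1}})\,ds$. If $s\in(s_{i-1},s_i]$, then
\[
\Vert g_s-g_s^{A_{i-1}}\Vert_1\le\mu(\{s-\delta/n\le\tau<s\}),
\]
which tends to zero as $n\to\infty$ for each fixed $s$. All the densities are bounded by $e^{D\delta}$, so the convergence also holds in $L^2$.
By dominated convergence, we obtain from \eqref{eq:telescope} that
\[
\int_Xg_\delta H_tg_\delta\,d\mu\le 2e^{D\delta}\int_AH_t\chi_E(F_{\tau(x)}(x))\,d\mu(x)+2\int_0^\delta B_t(g_s)\,ds .
\]

Now let $t\to0$. The left-hand side tends to $\Vert g_\delta\Vert_2^2\ge e^{-D\delta}\mu(A)$, by \eqref{eq:densities}.
By Lemma \ref{lem:commutator} and dominated convergence, the last term tends to
\[
-\int_0^\delta\int_Xg_s^2\Delta f\,d\mu\,ds\le D\delta e^{D\delta}\mu(A).
\]
The lower limit in the statement is therefore at least $\frac12(e^{-2D\delta}-D\delta)\ge\frac12-\frac32D\delta$.
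\end{proof}

\begin{theorem}\label{thm:Kellogg}
For a.e. $x\in X$ the following holds. Whenever $a<b$ and $F_s(x)\in E$ for a.e. $s\in(a,b)$, we have
\[
\theta^+_E(F_a(x))\ge\tfrac12\qquad\textrm{and}\qquad\theta^+_E(F_b(x))\ge\tfrac12 .
\]
\end{theorem}

\begin{proof}
By reversing the flow, it is enough to treat the left end point. Let $u_j:=H_{t_j}\chi_E$. The set $\{\theta_E^+<1/2\}$
is the union of the closed sets
\begin{equation}\label{eq:Ok}
O_k:=\{u_j\le\tfrac12-\tfrac1k\textrm{ for all }j\ge k\},\qquad k\in\N .
\end{equation}
Fix $k$ and a rational $\delta>0$ with $\frac32D\delta<\frac1k$. Define
\begin{align*}
\sigma(x)&:=\min\{a\in[0,\delta]:\,F_s(x)\in E\textrm{ for a.e. }s\in(a,\delta)\},\\
\tau(x)&:=\inf\{a\in[\sigma(x),\delta]:\,F_a(x)\in O_k\}.
\end{align*}
The second infimum is attained when it is finite. The function $\sigma$ is Borel by Fubini's theorem.
For $c\in[0,\delta]$, compactness shows that $\tau(x)\le c$ if and only if $\sigma(x)\le c$ and
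\[
\min_{a\in[\sigma(x),c]}\ \max_{k\le j\le n}u_j(F_a(x))\le\tfrac12-\tfrac1k\qquad\textrm{for all }n\ge k .
\]
By continuity, the minimum equals the infimum over the points $a=\sigma(x)+q(c-\sigma(x))$ with rational $q\in[0,1]$.
Thus $\tau$ is Borel as well.

Let $A_{k,\delta}:=\{\tau<\delta\}$. If this set had positive measure, we could apply Proposition \ref{prop:average} to
a subset of finite positive measure. Along the sequence $t_j$ this would give
$\frac12-\frac1k\ge\frac12-\frac32D\delta$, contrary to the choice of $\delta$. Thus $\mu(A_{k,\delta})=0$.

By Theorem \ref{thm:flow}(a)--(c), a.e. $x$ has the following two properties for all rational $q$:
$F_s(F_q(x))=F_{s+q}(x)$ for all $s\in\R$, and $F_q(x)$ belongs to none of the sets $A_{k,\delta}$.
Take such an $x$, and suppose that $F_s(x)\in E$ for a.e. $s\in(a,b)$ while $F_a(x)\in O_k$.
Choose rational $\delta$ and $q$ with $\frac32D\delta<\frac1k$ and $q\le a<q+\delta<b$.
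Then $F_q(x)\in A_{k,\delta}$, a contradiction.
\end{proof}

\section{The Darboux property}

In this section we show that a typical trajectory cannot pass from $E$ to its complement without meeting
$\partial^\circ E$. We then use this to bound the flux of $\nabla f$ out of $E$.
Again $f$ is admissible and $E$ is an arbitrary Borel set.

\begin{theorem}\label{thm:Darboux}
For a.e. $x\in X$ the following holds. If $J$ is an open interval and $F_s(x)\notin\partial^\circ E$ for all $s\in J$,
then $s\mapsto\chi_E(F_s(x))$ is a.e. constant in $J$.
\end{theorem}

\begin{proof}
Take $x$ such that the conclusion of Theorem \ref{thm:Kellogg} holds for both $E$ and $X\setminus E$, and such that
$F_s(x)$ lies outside the exceptional set of \eqref{eq:ae} for a.e. $s$. By Theorem \ref{thm:flow}(c) and Fubini's
theorem, a.e. $x$ qualifies. The interval $J$ is the disjoint union of
\[
I:=\{s\in J:\,\theta^-_E(F_s(x))>\tfrac12\}\quad\textrm{and}\quad
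O:=\{s\in J:\,\theta^+_E(F_s(x))<\tfrac12\}.
\]
We have $F_s(x)\in E$ for a.e. $s\in I$, and $F_s(x)\notin E$ for a.e. $s\in O$.
Both $I$ and $O$ are countable unions of relatively closed subsets of $J$, compare \eqref{eq:Ok}.

Let $S$ be the common boundary of $I$ and $O$ in $J$, and suppose that $S\neq\emptyset$.
By the Baire category theorem applied in $S$, there is an open interval $J'\subset J$ such that $S\cap J'$ is nonempty
and contained in $I$ or in $O$. Since $\theta^+_{X\setminus E}=1-\theta^-_E$, the two cases are symmetric, and we
assume that $S\cap J'\subset O$.

As $J'$ meets $S$, it contains a point of $I$, and this point is not in $S$. Let $(a,b)$ be the component of $J'\setminus S$
containing it. Then $(a,b)\subset I$, so that $F_s(x)\in E$ for a.e. $s\in(a,b)$. At least one of the points $a,b$
belongs to $S\cap J'\subset O$. This contradicts Theorem \ref{thm:Kellogg}.
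Hence $S=\emptyset$, and so $J=I$ or $J=O$.
\end{proof}

\begin{proposition}\label{prop:flux}
Let $\Om\subset X$ be open with $\cS(\partial^\circ E\cap\Om)<\infty$, and let $0\le\eta\le1$ be a Lipschitz function whose support is
bounded and contained in $\Om$. Then
\[
\left|\int_E\eta\,\Delta f\,d\mu\right|\le L\,\cS(\partial^\circ E\cap\Om)+\int_X|\ip f\eta|\,d\mu .
\]
\end{proposition}

\begin{proof}
Let $Z:=\partial^\circ E\cap\Om$ and fix $\delta>0$. Choose open sets $G_i\supset Z$ with $\mu(G_i)\le2^{-i}$ and
$\limsup_iP(G_i)\le2\cS(Z)$. Let $N_i(x)$ be the essential variation of $s\mapsto\chi_{G_i}(F_s(x))$ in $(0,\delta)$.
If $\phi$ is locally Lipschitz with upper gradient $g$, then the variation of $s\mapsto\phi(F_s(x))$ in $(0,\delta)$ is at most
$L\int_0^\delta g(F_s(x))\,ds$. Approximating $\chi_{G_i}$ by such functions, and using Theorem \ref{thm:flow}(c)
and Fatou's lemma, we find that $\int_XN_i\,d\mu\le L\delta e^{D\delta}P(G_i)$. Thus $N:=\frac12\liminf_iN_i$ satisfies
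\begin{equation}\label{eq:N}
\int_XN\,d\mu\le L\delta e^{D\delta}\cS(Z).
\end{equation}

Since $\sum_i\mu(G_i)<\infty$, for a.e. $x$ the measure of $\{s\in(0,\delta):\,F_s(x)\in G_i\}$ tends to zero.
Suppose that the trajectory of such a point meets $Z$ at times $0<s_1<\dots<s_n<\delta$. It lies in $G_i$ in a neighborhood of each
of these times. For large $i$, it also lies outside $G_i$ on a set of positive measure in each of the $n+1$ complementary intervals.
Hence $N_i(x)\ge2n$ for large $i$. We conclude that for a.e. $x$ the trajectory meets $Z$ at most $N(x)<\infty$ times in $(0,\delta)$.

By Theorem \ref{thm:Darboux}, in the open set $\{s\in(0,\delta):\,F_s(x)\in\Om\}$ the function $\chi_E(F_s(x))$ agrees a.e. with a function that is
locally constant away from these times. Since $\supp\eta\subset\Om$, the essential variation of
$s\mapsto(\eta\chi_E)(F_s(x))$ in $(0,\delta)$ is therefore at most
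\[
N(x)+\int_0^\delta|\ip f\eta|(F_s(x))\,ds .
\]
Let $m(s):=\int_X\eta\chi_E\,\rho_s\,d\mu$. Integrating in $x$ and using \eqref{eq:N}, we get for a.e. $r,s\in(0,\delta)$ that
\begin{equation}\label{eq:m}
|m(s)-m(r)|\le\delta e^{D\delta}\left(L\,\cS(Z)+\int_X|\ip f\eta|\,d\mu\right).
\end{equation}

If $\phi$ is Lipschitz with bounded support, then by Theorem \ref{thm:flow}(d),
\[
\int_X\phi\,(\rho_s-1)\,d\mu=\int_0^s\int_X\ip f\phi\,\rho_a\,d\mu\,da .
\]
Such functions are dense in $L^1$, and $\Vert\rho_s-1\Vert_\infty\le e^{D|s|}-1$. It follows that $\rho_s$ is weak* continuous
in $L^\infty$, and that $(\rho_s-1)/s\to-\Delta f$ in the weak* sense as $s\to0$. Thus $m$ is continuous and
$m'(0)=-\int_E\eta\Delta f\,d\mu$. In particular \eqref{eq:m} holds for $r=0$ and $s=\delta$. Divide by $\delta$ and let $\delta\to0$.
\end{proof}

\section{Federer's characterization}\label{sec:Federer}

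In this section we prove Federer's criterion by applying Proposition \ref{prop:flux} to functions $f$ built from the set $E$ itself.
After that we turn to the converse.

\begin{theorem}\label{thm:main}
Let $E\subset X$ be a Borel set and let $\Om\subset X$ be open. Then for every sequence $t_j\to0$,
\[
P(E,\Om)\le\cS(\partial^\circ E\cap\Om).
\]
\end{theorem}

\begin{proof}
We can assume that $M:=\cS(\partial^\circ E\cap\Om)<\infty$. Let $U$ be a bounded open set with $\dist(U,X\setminus\Om)>0$.
It suffices to show that $P(E,U)\le M$. Take $\eta$ as in Proposition \ref{prop:flux} with $\eta=1$ in $U$. Let
\[
u_0:=\chi_{E\cap\supp\eta},\qquad u_t:=H_tu_0,\qquad \eps(t):=\Vert\nabla\eta\Vert_2\int_0^t\Vert\nabla u_r\Vert_2\,dr .
\]
By \eqref{eq:spectral} we have $\eps(t)=o(\sqrt t)$ as $t\to0$.

Define $f_t:=\int_0^tu_r\,dr$. Then $f_t\in D(\Delta)$ and $\Delta f_t=u_t-u_0\in L^\infty$. By \eqref{eq:BL},
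\[
\Vert\nabla f_t\Vert_\infty\le\int_0^t\frac{dr}{\sqrt{2\pi\kappa(r)}}=(1+o(1))\sqrt{t/\pi}.
\]
Thus $f_t$ is admissible. Since $\eta\chi_E=\eta u_0=\eta u_0^2$, Proposition \ref{prop:flux} gives
\begin{equation}\label{eq:content}
\int_X\eta\,u_0(1-u_t)\,d\mu\le(1+o(1))M\sqrt{t/\pi}+\eps(t).
\end{equation}
Integrating by parts, we find for $0<r<t/2$ that
\begin{align*}
\frac{d}{dr}\int_X\eta\,u_r\,d\mu&=-\int_X\ip\eta{u_r}\,d\mu,\\
\frac{d}{dr}\int_X\eta\,u_ru_{t-r}\,d\mu&=\int_X\big(u_r\ip\eta{u_{t-r}}-u_{t-r}\ip\eta{u_r}\big)\,d\mu .
\end{align*}
Each of these two integrals therefore changes by at most $\eps(t)$ between $r=0$ and $r=t/2$. With $t=2s$, \eqref{eq:content} becomes
\begin{equation}\label{eq:variance}
\int_X\eta\,u_s(1-u_s)\,d\mu\le M\sqrt{2s/\pi}+o(\sqrt s).
\end{equation}

Define a $C^1$ function on $[0,1]$ by
\[
\Psi(a):=\int_0^a\frac{r(1-r)}{\cU(r)}\,dr,\qquad\textrm{so that}\qquad
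\Psi(1)=\int_\R\Phi(z)(1-\Phi(z))\,dz=\frac1{\sqrt\pi}.
\]
By \eqref{eq:BL}, $|\nabla\Psi(u_s)|\le u_s(1-u_s)/\sqrt{\kappa(s)}$. Moreover, $\Psi(u_s)\to\chi_E/\sqrt\pi$ in $L^1(U)$ and
$\kappa(s)/(2s)\to1$. By lower semicontinuity and \eqref{eq:variance},
\[
\frac{P(E,U)}{\sqrt\pi}\le\liminf_{s\to0}\int_U|\nabla\Psi(u_s)|\,d\mu\le\frac M{\sqrt\pi}. \qedhere
\]
\end{proof}

The converse rests on the strict convergence of $H_t\chi_E$ to $\chi_E$. In doubling spaces, pointwise convergence of a subsequence was
deduced from strict convergence in \cite{L-S}.

\begin{theorem}\label{thm:identity}
Let $E\subset X$ be a Borel set with $\mu(E)<\infty$. Then every sequence $t_j\to0$ has a subsequence with respect to which
\[
P(E)=\cS(\partial^\circ E)=\cS(\partial^*E).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we can assume that $P(E)<\infty$, and it is enough to achieve $\cS(\partial^*E)\le P(E)$.
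Let $u_j:=H_{t_j}\chi_E$. For each $a\in(0,1)$ the sets $\{u_j>a\}$ converge to $E$ in $L^1$, so that
$\liminf_jP(\{u_j>a\})\ge P(E)$. On the other hand, by the coarea formula and \eqref{eq:contraction},
\[
\limsup_{j\to\infty}\int_0^1P(\{u_j>a\})\,da\le P(E).
\]
Hence $P(\{u_j>a\})\to P(E)$ in $L^1(0,1)$, and for a.e. $a$ after passing to a subsequence.
For all but countably many $a$, the sets $\{u_j=a\}$ have measure zero for all $j$.

By lower semicontinuity there is a decreasing sequence $0<\delta_k\le2^{-k}$ such that
\begin{equation}\label{eq:lsc}
\mu(A\triangle E)<\delta_k\quad\textrm{implies}\quad P(A)>P(E)-2^{-k}.
\end{equation}
Passing to a further subsequence, we find $a_j\to0$ and $b_j\to1$ such that the open sets $A_j:=\{u_j>a_j\}$ and the closed
sets $C_j:=\{u_j\ge b_j\}$ have perimeter less than $P(E)+2^{-j}$, and differ from $E$ in measure by less than $2^{-j}\delta_j$.

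For $k\le n$, let $U_{k,n}:=A_k\cup\dots\cup A_n$. If $k<n$, the set $A_k\cap U_{k+1,n}$ differs from $E$ in measure by less than $\delta_k$.
So by \eqref{eq:submodular} and \eqref{eq:lsc},
\[
P(U_{k,n})\le P(U_{k+1,n})+P(A_k)-P(A_k\cap U_{k+1,n})\le P(U_{k+1,n})+2^{1-k}.
\]
Iterating and then letting $n\to\infty$, we see that $U_k:=\bigcup_{j\ge k}A_j$ satisfies $P(U_k)\le P(E)+2^{2-k}$.
The same argument, with unions and intersections exchanged, gives the same bound for $V_k:=\bigcap_{j\ge k}C_j$.

The set $G_k:=U_k\setminus V_k$ is open, $\mu(G_k)\le2\delta_k$, and $P(G_k)\le2P(E)+2^{3-k}$. Since $u_j\to0$ outside $U_k$ and
$u_j\to1$ in $V_k$, we have $\partial^*E\subset G_k$. Letting $k\to\infty$ gives $\cS(\partial^*E)\le P(E)$.
\end{proof}

Together, the two theorems give Federer's characterization.

\begin{corollary}
A Borel set $E\subset X$ of finite measure has finite perimeter if and only if $\cS(\partial^*E)<\infty$ for some sequence $t_j\to0$.
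The same holds with $\partial^\circ E$ in place of $\partial^*E$.
\end{corollary}

\begin{remark}
A half-line in $\R$ has density exactly $1/2$ at its end point, so neither inequality in the definition of $\partial^\circ E$ can be made strict.

In an $\RCD(K,N)$ space with $N<\infty$, the Gaussian bounds for the heat kernel show that $\partial^*E$ is contained in the measure theoretic
boundary defined by balls. Covering by balls shows that $\cS$ is at most a constant times the codimension one Hausdorff measure.
Thus Theorem \ref{thm:main} contains the criteria of Federer and of \cite{L-F} for these spaces.
It says nothing about doubling spaces without a curvature bound.
\end{remark}

\section{The Wiener space}

In this section $W$ is a separable Banach space with a nondegenerate centered Gaussian measure $\gamma$.
The Cameron--Martin distance takes infinite values, so the previous results do not apply directly.
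However, straight lines can now serve as trajectories, and the commutator estimate is replaced by an exact symmetry.

Let $H$ be the Cameron--Martin space and $R\colon W^*\to H$ the covariance operator. For a Borel set $E$, the Ornstein--Uhlenbeck semigroup
is defined at every point by
\[
T_t\chi_E(x):=\int_W\chi_E(e^{-t}x+\beta_tz)\,d\gamma(z),\qquad\beta_t:=\sqrt{1-e^{-2t}} .
\]
We fix any sequence $t_j\to0$ and use Definition \ref{def:boundary} with $T_t$ in place of $H_t$.

Every $m$-dimensional subspace $Y\subset RW^*$ gives a decomposition $W=Y\oplus W_Y$, under which $\gamma$ is the product of the standard Gaussian measure on $Y$,
with density $\varphi_m$, and a Gaussian measure $\gamma_Y$ on $W_Y$. For $A\subset W$ and $y\in W_Y$, let $A_y:=\{z\in Y:\,y+z\in A\}$.
Following \cite{FP}, define for Borel sets
\[
\cH_Y(A):=\int_{W_Y}\int_{A_y}\varphi_m\,d\cH^{m-1}\,d\gamma_Y(y),\qquad\cH^{\infty-1}(A):=\sup_Y\cH_Y(A),
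\]
where $\cH^{m-1}$ is the spherical Hausdorff measure. If $Y$ is spanned by a unit vector $h$, we identify $Y$ with $\R$ and
write $W_h$, $\gamma_h$ and $\cH_h$. The integralgeometric measure is
\[
\cI(A):=\sup\sum_{i=1}^n\cH_{h_i}(A\cap B_i),
\]
the supremum being over finite Borel partitions $B_1,\dots,B_n$ of $W$ and unit vectors $h_i\in RW^*$.

The Gaussian perimeter $P_\gamma(E)$ is the supremum of $\int_E\Div_\gamma\phi\,d\gamma$ over smooth cylindrical vector fields
$\phi$ with values in some $Y$ and with $|\phi|_H\le1$. The directional perimeter $P_h(E)$ is obtained by allowing only fields parallel to $h$.
For a set $A\subset\R$, let $\partial_eA$ be the closed set of points having no neighborhood in which $\chi_A$ is a.e. constant.
The slicing theorem, see \cite[Section 3]{AMMP} and \cite[Section 4]{AMP}, says that for every Borel set $B\subset W$,
\begin{equation}\label{eq:slicing}
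|D_h\chi_E|(B)=\int_{W_h}\ \sum_{s\in\partial_eE_y\cap B_y}\varphi_1(s)\,d\gamma_h(y)
\end{equation}
if $P_h(E)<\infty$. For $B=W$ the right-hand side equals $P_h(E)$ also when this is infinite.

\begin{proposition}\label{prop:lines}
Let $E\subset W$ be a Borel set and let $h\in RW^*$ be a unit vector. Then for $\gamma_h$-a.e. $y$,
\[
(\partial^*E)_y\subset\partial_eE_y\subset\overline{(\partial^\circ E)_y}\,.
\]
\end{proposition}

\begin{proof}
The semigroup $T_t$ is the product of the Ornstein--Uhlenbeck semigroups $T_t^1$ on $\R$ and $T_t'$ on $W_h$.
In particular, $s\mapsto T_t\chi_E(y+sh)$ is continuous for every $y$.

For the first inclusion, take rational numbers $a<b$, and let $A$ be the set of $y$ such that $E_y$ contains a.e. point of $(a,b)$. Then
\[
T_t\chi_E(y+sh)\ge T_t'\chi_A(y)\,T_t^1\chi_{(a,b)}(s).
\]
By Stein's pointwise convergence theorem for symmetric diffusion semigroups \cite[Chapter III]{St}, $T'_{t_j}\chi_A\to1$ a.e. in $A$.
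Thus for a.e. $y\in A$ we have $\theta_E^-(y+sh)=1$ for all $s\in(a,b)$. The same applies to $W\setminus E$, and the first inclusion follows.

For the second inclusion we need the analog of Proposition \ref{prop:average}. Let $A\subset W_h$ be a Borel set and let
$\tau\colon A\to[q,q+\delta)$ be a Borel function such that $E_y$ contains a.e. point of $(\tau(y),q+\delta)$ for each $y\in A$.
Let $\pi_t$ be the law of $(y,e^{-t}y+\beta_tz)$, where $y$ and $z$ are independent with law $\gamma_h$.
This measure is symmetric, both of its marginals are $\gamma_h$, and $\pi_t(A\times A)\to\gamma_h(A)$ as $t\to0$. We have
\begin{align*}
&\int_AT_t\chi_E(y+\tau(y)h)\,d\gamma_h(y)\\
&\quad\ge\int_{A\times A}\left[\Phi\Big(\frac{q+\delta-e^{-t}\tau(y)}{\beta_t}\Big)
-\Phi\Big(\frac{\tau(y')-e^{-t}\tau(y)}{\beta_t}\Big)\right]d\pi_t(y,y').
\end{align*}
The first term in the brackets depends only on $y$ and tends to $1$. In the second term, replacing $e^{-t}$ by $1$ causes a uniform error
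$O(t/\beta_t)=o(1)$. After this replacement its integral is exactly $\frac12\pi_t(A\times A)$, by symmetry and the identity $\Phi(z)+\Phi(-z)=1$. Hence
\begin{equation}\label{eq:Wiener average}
\liminf_{t\to0}\int_AT_t\chi_E(y+\tau(y)h)\,d\gamma_h(y)\ge\tfrac12\gamma_h(A).
\end{equation}

Now repeat the proof of Theorem \ref{thm:Kellogg} with the lines $s\mapsto y+sh$ as trajectories, applying \eqref{eq:Wiener average} on each
interval $[q,q+\delta]$ with rational end points. That proof, and the proof of Theorem \ref{thm:Darboux}, use the continuity of the functions $u_j$
only along trajectories, and \eqref{eq:ae} holds since $T_t\chi_E\to\chi_E$ in $L^2(\gamma)$. We conclude that for a.e. $y$, the function $\chi_{E_y}$
is a.e. constant in every open interval that is disjoint from $(\partial^\circ E)_y$. This is the second inclusion.
\end{proof}

\begin{theorem}\label{thm:Wiener}
Let $E\subset W$ be a Borel set. Then for every sequence $t_j\to0$ and every unit vector $h\in RW^*$,
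\[
P_h(E)=\cH_h(\partial^*E)=\cH_h(\partial^\circ E),
\]
and
\[
P_\gamma(E)=\cI(\partial^*E)=\cI(\partial^\circ E)\le\cH^{\infty-1}(\partial^\circ E).
\]
In particular, if $\cH^{\infty-1}(\partial^*E)<\infty$, then $E$ has finite perimeter.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lines}, for a.e. $y$ the sets $(\partial^\circ E)_y\subset(\partial^*E)_y\subset\partial_eE_y$ have the same closure.
Either they are locally finite and coincide, or the sum of $\varphi_1$ over each of them is infinite. By \eqref{eq:slicing}, the first claim follows.
Moreover, if $P_h(E)<\infty$, then $|D_h\chi_E|$ is the restriction of $\cH_h$ to either of the two boundaries.

If $P_h(E)=\infty$ for some $h$, then $P_\gamma(E)$, $\cI(\partial^*E)$ and $\cI(\partial^\circ E)$ are all infinite.
Otherwise, for each $Y$ the derivative of $\chi_E$ along $Y$ is a finite $Y$-valued measure. Its total variation is the supremum of the sums
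$\sum_i|D_{h_i}\chi_E|(B_i)$ over finite Borel partitions and unit vectors $h_i\in Y$. Taking the supremum over $Y$, we get
$P_\gamma(E)=\cI(\partial^*E)=\cI(\partial^\circ E)$.

Finally, suppose that $\cH^{\infty-1}(\partial^\circ E)<\infty$. Fix $Y$ with an orthonormal basis $h_1,\dots,h_m$.
For a.e. $y\in W_Y$, the set $Z:=(\partial^\circ E)_y\subset Y$ has locally finite $\cH^{m-1}$-measure.
By Proposition \ref{prop:lines} and Fubini's theorem we can also assume that on a.e. line $\ell\subset Y$ parallel to one of the vectors $h_i$,
the function $\chi_{E_y}$ is a.e. constant on each interval disjoint from $Z$. For every bounded open set $U\subset Y$, Euclidean slicing
\cite[Section 3.11]{AFP} and the projection inequality \cite[2.10.25]{Fed} then give
\[
|D_{h_i}\chi_{E_y}|(U)\le\int\#(Z\cap U\cap\ell)\,d\ell\le\cH^{m-1}(Z\cap U).
\]
Thus $E_y$ has locally finite perimeter, and its perimeter measure is concentrated on $Z$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, this measure is
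the restriction of $\cH^{m-1}$ to the reduced boundary. Hence it is at most $\cH^{m-1}|_Z$. For every test field $\phi$ with values in $Y$, we obtain
\[
\int_E\Div_\gamma\phi\,d\gamma\le\int_{W_Y}\int_{(\partial^\circ E)_y}\varphi_m\,d\cH^{m-1}\,d\gamma_Y(y)\le\cH^{\infty-1}(\partial^\circ E).
\]
Taking the supremum over $\phi$ and $Y$ completes the proof.
\end{proof}

\begin{remark}
We leave two questions undecided. The first is whether the subsequence in Theorem \ref{thm:identity} can be avoided.
The second is whether Theorem \ref{thm:main} has a version with lower densities in the spirit of \cite{L-N}, with a threshold that does not depend on the dimension.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{A} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ABS} L. Ambrosio, E. Bru\`e, and D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019), 949--1001.

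\bibitem{ADM} L. Ambrosio, C. De Lellis, and J. Mal\'y, \emph{On the chain rule for the divergence of BV-like vector fields: applications, partial results, open problems}, Contemp. Math. 446 (2007), 31--67.

\bibitem{AD} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AF} L. Ambrosio and A. Figalli, \emph{Surface measures and convergence of the Ornstein--Uhlenbeck semigroup in Wiener spaces}, Ann. Fac. Sci. Toulouse Math. 20 (2011), 407--438.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

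\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AMMP} L. Ambrosio, M. Miranda Jr., S. Maniglia, and D. Pallara, \emph{BV functions in abstract Wiener spaces}, J. Funct. Anal. 258 (2010), 785--813.

\bibitem{AMP} L. Ambrosio, M. Miranda Jr., and D. Pallara, \emph{Sets with finite perimeter in Wiener spaces, perimeter measure and boundary rectifiability}, Discrete Contin. Dyn. Syst. 28 (2010), 591--606.

\bibitem{AT} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014), 1179--1234.

\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

\bibitem{BPS} E. Bru\`e, E. Pasqualetto, and D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over RCD$(K,N)$ spaces}, J. Eur. Math. Soc. 25 (2023), 413--465.

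\bibitem{C} M. Chleb\'ik, \emph{Going beyond variation of sets}, Nonlinear Anal. 153 (2017), 230--242.

\bibitem{DCP} E. De Giorgi, F. Colombini, and L. C. Piccinini, \emph{Frontiere orientate di misura minima e questioni collegate}, Scuola Normale Superiore, Pisa, 1972.

\bibitem{DM} N. De Ponti and A. Mondino, \emph{Sharp Cheeger--Buser type inequalities in RCD$(K,\infty)$ spaces}, J. Geom. Anal. 31 (2021), 2416--2438.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FP} D. Feyel and A. de La Pradelle, \emph{Hausdorff measures on the Wiener space}, Potential Anal. 1 (1992), 177--189.

\bibitem{FH} M. Fukushima and M. Hino, \emph{On the space of BV functions and a related stochastic calculus in infinite dimensions}, J. Funct. Anal. 183 (2001), 245--268.

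\bibitem{G} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

\bibitem{GH} N. Gigli and B.-X. Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. 271 (2016), 1--11.

\bibitem{GR} N. Gigli and C. Rigoni, \emph{Recognizing the flat torus among RCD$^*(0,N)$ spaces via the study of the first cohomology group}, Calc. Var. Partial Differential Equations 57 (2018), Art. 104.

\bibitem{H} M. Hino, \emph{Sets of finite perimeter and the Hausdorff--Gauss measure on the Wiener space}, J. Funct. Anal. 258 (2010), 1656--1681.

\bibitem{L-Fed} P. Lahti, \emph{A Federer-style characterization of sets of finite perimeter on metric spaces}, Calc. Var. Partial Differential Equations 56 (2017), Art. 150.

\bibitem{L-S} P. Lahti, \emph{Strict and pointwise convergence of BV functions in metric spaces}, J. Math. Anal. Appl. 455 (2017), 1005--1021.

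\bibitem{L-WC} P. Lahti, \emph{Superminimizers and a weak Cartan property for $p=1$ in metric spaces}, J. Anal. Math. 140 (2020), 55--87.

\bibitem{L-CK} P. Lahti, \emph{The Choquet and Kellogg properties for the fine topology when $p=1$ in metric spaces}, J. Math. Pures Appl. 126 (2019), 195--213.

\bibitem{L-F} P. Lahti, \emph{Federer's characterization of sets of finite perimeter in metric spaces}, Anal. PDE 13 (2020), 1501--1519.

\bibitem{L-N} P. Lahti, \emph{A new Federer-type characterization of sets of finite perimeter}, Arch. Ration. Mech. Anal. 236 (2020), 801--838.

\bibitem{Led} M. Ledoux, \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space}, Bull. Sci. Math. 118 (1994), 485--510.

\bibitem{M} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{PRT} D. Preiss, E. Riss, and J. Ti\v ser, \emph{A set of positive Gaussian measure with uniformly zero density everywhere}, J. Eur. Math. Soc. 23 (2021), 2439--2466.

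\bibitem{Sav} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in RCD$(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
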